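\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[mathscr]{eucal}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{corintro}[thmintro]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bT}{\mathbb{T}}
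\newcommand{\sS}{\mathscr{S}}
\newcommand{\bAlg}{\mathbf{Alg}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\NAlg}{NAlg}
\DeclareMathOperator{\Set}{Set}
\DeclareMathOperator{\sSet}{sSet}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Bispan}{Bispan}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Sp}{Sp}

\title{On $N_\infty$-ring spaces and higher Tambara functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\begin{center}
\textbf{Abstract}
\end{center}
For a finite group $G$, we show that strict algebras over a pair of $N_\infty$-operads, in the sense of May, model space-valued bi-incomplete Tambara functors. The proof extends Marc's theorem on sifted homotopy colimits \cite{Mar26} from $\Sigma$-free operads to all simplicial finitary monads on $G$-sets.
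\end{quote}

\tableofcontents

\section{Introduction}

Multiplicative infinite loop space theory rests on May's notion of an \emph{operad pair} \cite{May77,May09}. One operad $\cA$ parametrises sums, a second operad $\cM$ parametrises products, and an action of $\cM$ on $\cA$ says how to expand a product of sums. When both operads are $E_\infty$, the algebras are called $E_\infty$-ring spaces. Higher category theory provides another notion of semiring space, due to Gepner, Groth and Nikolaus \cite{GGN}. Cnossen, Haugseng, Lenz and Linskens \cite{CHLL1} identified it with that of a product-preserving functor on bispans of finite sets, which had been studied by Cranch \cite{Cra}.

Each notion has its own uses. An algebra over an operad pair is a space with explicit operations for which distributivity holds strictly, and this is the structure found on the zeroth space of a classical $E_\infty$-ring spectrum. A functor on bispans satisfies distributivity only up to coherent homotopy, but it involves no choice of operads and can be constructed from universal properties \cite{EH}.

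Fix a finite group $G$. Sums and products may now be governed by two different $N_\infty$-operads \cite{BH15}, the first specifying a system of transfers and the second a system of norms. The corresponding algebraic objects are the \emph{bi-incomplete Tambara functors} of Blumberg and Hill \cite{BH22}. Pairs of $N_\infty$-operads were studied by Chan, Cho, Mehrle, Ocal, Osorno, Szczesny and Verdugo \cite{CCM}. Their examples include the Steiner and linear isometries operads of any $G$-universe, and pairs with all transfers and any prescribed norms. On the $\infty$-categorical side, one has \emph{higher Tambara functors}, that is, product-preserving functors from bispans of finite $G$-sets to spaces. The grouplike ones are equivalent to connective normed $G$-ring spectra by \cite{CHLL2}, a theorem which Fan \cite{Fan} recently reproved using an $\infty$-categorical version of operad pairs.

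For a single $N_\infty$-operad the two approaches agree: Marc \cite{Mar24,Mar26} showed that its algebras model incomplete higher Mackey functors. As far as we know, the corresponding problem for pairs has remained open. It is pointed out in \cite[Introduction]{CHLL2} that the strict multifunctorial machines are not known to give a space-level description of connective commutative $G$-ring spectra. Strictness can be a real restriction here, since Lawson \cite{Law} proved that commutative $\Gamma$-rings miss some connective commutative ring spectra. We show that operad pairs lose nothing.

Write $\sS$ and $\sS^G$ for the $\infty$-categories of spaces and of $G$-spaces, and $W_G$ for the class of maps that are weak equivalences on all fixed points. Given a pair $(\cA,\cM)$ of $N_\infty$-operads, let $\Bispan_{\cA,\cM}$ be the $(2,1)$-category of finite $G$-sets and bispans
\[
S\longleftarrow A\longrightarrow B\longrightarrow S'
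\]
in which $A\to B$ is $\cM$-admissible and $B\to S'$ is $\cA$-admissible. It depends only on the two indexing systems.

\begin{thmintro}[Corollaries \ref{mainsimp} and \ref{maintop}]\label{A}
Let $(\cA,\cM)$ be a pair of $N_\infty$-operads in $G$-simplicial sets. There is an equivalence of $\infty$-categories
\[
\Alg_{\cA,\cM}(\sSet^G)[W_G^{-1}]\simeq \Fun^\times(\Bispan_{\cA,\cM},\sS)
\]
which commutes with the forgetful functors to $\sS^G$. The same holds for algebras in topological $G$-spaces over a pair of Hausdorff topological $N_\infty$-operads.
\end{thmintro}

\begin{corintro}[Corollary \ref{recognition}]\label{B}
If both indexing systems are complete, then the $\infty$-category of grouplike $(\cA,\cM)$-algebras is equivalent to that of connective normed $G$-ring spectra.
\end{corintro}

Corollary \ref{B} is a counterpart of May's multiplicative recognition principle \cite{May77,May09}; see Kong, May and Zou \cite{KMZ} for a framework covering equivariant and multiplicative versions of that principle. Those results compare grouplike algebras with point-set spectra. Theorem \ref{A} needs no grouplike hypothesis, and the indexing systems need not be complete or come from a universe.

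We follow the key idea of \cite{Mar26}. A cellular diagram of algebras is usually not cofibrant as a diagram of $G$-spaces, but this does not matter provided that, for each subgroup $H$ separately, the $H$-fixed points of its colimit compute the homotopy colimit of its $H$-fixed points. Marc verifies this with a filtration of operads by trees, which is unavailable here because the monad of a pair does not come from an operad. We verify it one simplicial degree at a time instead, and this works for every \emph{$G$-theory}, by which we mean a simplicial object in finitary monads on $G$-sets.

\begin{thmintro}[Corollary \ref{sifted} and Proposition \ref{lawvere}]\label{C}
For every $G$-theory $\bT$, the forgetful functor $\Alg_{\bT}(\sSet^G)[W_G^{-1}]\to\sS^G$ preserves sifted colimits. Its source is equivalent to $\Fun^\times(\cT,\sS)$, where $\cT^{\mathrm{op}}$ is the simplicial category of free algebras on finite $G$-sets.
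\end{thmintro}

In particular, the freeness hypothesis can be removed from the main theorem of \cite{Mar26}. Theorem \ref{C} is also an equivariant form of the rigidification theorems of Badzioch \cite{Bad} and Bergner \cite{Ber}, and the use of degreewise free algebras goes back to Quillen \cite[II.4]{Qui}. To deduce Theorem \ref{A}, we extend Marc's computation of the fixed points of a free quotient to the composite of two operads. The result is a space of bispans decorated by operations, and the axioms of an operad pair say that these decorations compose associatively.

\section{Operad pairs and two counterexamples}\label{pairs}

We first recall the definitions. We then show that neither the theorem of \cite{Mar26} nor the usual argument by preservation of cofibrant objects applies to operad pairs.

\begin{notation}
Operads are indexed by finite sets and bijections. For $x\in\cO(A)$ and $y_a\in\cO(B_a)$, the composite is written $x\circ(y_a)_a\in\cO(\bigsqcup_a B_a)$, and the unit is written $1$. We do not require $\cO(\emptyset)$ to be a point. The action of $x$ on elements $r_a$ of an algebra is written $x\langle r_a\rangle_a$. The monads of operads $\cO,\cA,\cM$ are denoted by $\bO,\bA,\bM$, so that
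\[
\bO X=\bigsqcup_{k\ge0}\cO(k)\times_{\Sigma_k}X^k,
\]
with elements $[x;(r_a)_a]$. For simplicial sets, formulas involving elements are read in each degree. The fibre of a map $A\to B$ over $b$ is denoted by $A_b$.
\end{notation}

If $\cO$ is an operad in $\sSet^G$ and $A$ is a finite $H$-set for some $H\subseteq G$, then $H$ acts on $\cO(A)$ diagonally, through both $\cO$ and $A$.

\begin{definition}[\cite{BH15}]
An operad $\cO$ in $\sSet^G$ is an \emph{$N_\infty$-operad} if each $\Sigma_k$ acts freely on $\cO(k)$, each $\cO(A)^H$ is empty or weakly contractible, and $\cO(A)^H$ is non-empty when $H$ acts trivially on $A$. For a map $A\to B$ of finite $G$-sets, we put
\[
\cO(A\to B)=\Big(\prod_{b\in B}\cO(A_b)\Big)^G\cong\prod_{[b]\in B/G}\cO(A_b)^{G_b}.
\]
The map is \emph{$\cO$-admissible} if this simplicial set is non-empty, in which case it is weakly contractible. The indexing system of $\cO$ is \emph{complete} if all maps are admissible.
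\end{definition}

\begin{definition}[{\cite[Chapter VI]{May77}}]
An \emph{operad pair} $(\cA,\cM)$ consists of two operads in $\sSet^G$ and $G$-maps
\[
\cM(C)\times\prod_{c\in C}\cA(B_c)\to\cA\Big(\prod_{c\in C}B_c\Big),\qquad (m,(x_c)_c)\mapsto m\cdot(x_c)_c,
\]
natural in bijections of $C$ and of the $B_c$, such that, under the canonical identifications of indexing sets,
\begin{gather}
1\cdot(x)=x,\qquad m\cdot(1)_c=1,\tag{P1}\label{P1}\\
\big(m\circ(m_e)_e\big)\cdot(x_{e,c})_{(e,c)}=m\cdot\big(m_e\cdot(x_{e,c})_c\big)_e,\tag{P2}\label{P2}\\
m\cdot\big(x_e\circ(y_{e,d})_{d\in D_e}\big)_e=\big(m\cdot(x_e)_e\big)\circ\big(m\cdot(y_{e,t(e)})_e\big)_{t\in\prod_eD_e}.\tag{P3}\label{P3}
\end{gather}
An \emph{$(\cA,\cM)$-algebra} is a $G$-simplicial set which is an algebra over both operads and satisfies
\begin{equation}\label{dist}
m\big\langle x_c\langle r_{c,b}\rangle_{b\in B_c}\big\rangle_c=\big(m\cdot(x_c)_c\big)\big\langle m\langle r_{c,s(c)}\rangle_c\big\rangle_{s\in\prod_cB_c}.
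\end{equation}
The definitions for topological $G$-spaces are the same.
\end{definition}

The following description of free algebras is due to May.

\begin{proposition}\label{monad}
The composite $\bA\bM$ is a monad whose algebras are the $(\cA,\cM)$-algebras.
\end{proposition}
\begin{proof}
Let $Z$ be an $\cM$-algebra. By \eqref{P2} and the first part of \eqref{P1}, the right-hand side of \eqref{dist} defines an $\cM$-algebra structure on $\bA Z$. The unit $Z\to\bA Z$ is a map of $\cM$-algebras by the second part of \eqref{P1}, and the multiplication $\bA\bA Z\to\bA Z$ is one by \eqref{P3}. Thus $\bA$ lifts to a monad on $\cM$-algebras. Equation \eqref{dist} says that $\bA R\to R$ is a map of $\cM$-algebras, so the algebras of the lifted monad are the $(\cA,\cM)$-algebras. By Beck's theorem \cite{Beck}, such a lift makes $\bA\bM$ a monad with the same algebras.
\end{proof}

\begin{proposition}
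If $(\cA,\cM)$ is a pair of $N_\infty$-operads, then $\bT=\bA\bM$ is not isomorphic to the monad of any operad.
\end{proposition}
\begin{proof}
Arities add under operadic composition. Hence, for an operad $\cO$, a simplex of $\bO\bO(*)$ whose product comes from $\bO(\emptyset)$ must come from $\bO\bO(\emptyset)$. Now choose vertices $m\in\cM(2)$ and $o\in\cA(\emptyset)\subseteq\bT(*)$, and let $u\in\bT(*)$ be the generator. The vertex $[1;[m;(o,u)]]$ of $\bT\bT(*)$ does not come from $\bT\bT(\emptyset)$, because $u$ does not come from $\bT(\emptyset)$. By \eqref{dist}, its product is $m\cdot(o,1)\in\cA(\emptyset)$, which comes from $\bT(\emptyset)$.
\end{proof}

Marc's counterexample also carries over to pairs.

\begin{proposition}
Let $G=C_2$, and let $(\cA,\cM)$ be a pair of $N_\infty$-operads for which $C_2\to *$ is $\cA$-admissible. There is a projectively cofibrant diagram of algebras whose underlying diagram in $\sSet^G$ is not projectively cofibrant.
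\end{proposition}
\begin{proof}
We use the model structure of Proposition \ref{model} below. The diagram $X\mapsto\bA\bM X$, indexed by finite sets, is free on $\hom(*,-)$ and hence cofibrant. Choose a vertex $x\in\cA(C_2)^{C_2}$. In $\bA\bM\{u,v\}$, the group $G$ exchanges $x\langle u,v\rangle$ and $x\langle v,u\rangle$, and these are distinct because $\Sigma_2$ acts freely on $\cA(2)$. Their common image in $\bA\bM(*)$ is fixed. But the maps in a projectively cofibrant diagram in $\sSet^G$ preserve the stabilisers of simplices \cite[Section 2]{Mar26}.
\end{proof}

\section{Cellular algebras and fixed colimits}\label{cellular}

Throughout this section, $I$ is a small category whose nerve is sifted. We write $\Fin_G$ for the category of finite $G$-sets, and we use Elmendorf's theorem to identify $\sS^G=\sSet^G[W_G^{-1}]$ with $\Fun^\times(\Fin_G^{\mathrm{op}},\sS)$. A functor is \emph{finitary} if it preserves filtered colimits.

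We need the following facts about a small $\infty$-category $\mathcal C$ with finite coproducts and a functor $f\colon\mathcal C\to\mathcal E$ to a presentable $\infty$-category \cite[Propositions 5.5.8.15 and 5.5.8.22]{HTT}.
\begin{enumerate}
\item[(L1)] The functor $f$ extends uniquely to a functor $\Fun^\times(\mathcal C^{\mathrm{op}},\sS)\to\mathcal E$ preserving sifted colimits. This extension preserves all colimits if $f$ preserves finite coproducts.
\item[(L2)] The extension is fully faithful if $f$ is fully faithful and each $\Map(f(c),-)$ preserves sifted colimits.
\end{enumerate}

\begin{definition}
A cocone $X\colon I^{\triangleright}\to\sSet^G$ with vertex $X(\infty)$ is a \emph{fixed colimit} if
\[
\hocolim_{i\in I}X(i)^H\to X(\infty)^H
\]
is a weak equivalence for every subgroup $H$. Equivalently, $X$ becomes a colimit diagram in $\sS^G$.
\end{definition}

\begin{remark}
The map from the empty diagram to a diagram $X$ is a fixed cofibration in the sense of \cite[Section 3]{Mar26} when each $X^H$ is projectively cofibrant and the colimit of $X$ commutes with $H$-fixed points. The colimit cocone of $X$ is then a fixed colimit. We keep only this consequence, because it is preserved by many more functors.
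\end{remark}

\begin{proposition}\label{finitary}
Let $\Psi\colon\Set^G\to\Set^G$ be a finitary functor.
\begin{enumerate}
\item If $X\colon I^{\triangleright}\to\Set^G$ is a fixed colimit, then so is $\Psi X$.
\item Applied degreewise, $\Psi$ preserves $G$-weak equivalences of $G$-simplicial sets.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $y\colon\Set^G\to\sS^G$ regard a $G$-set as a discrete $G$-space. This functor is finitary, because $G$ is finite and $\Set\to\sS$ is finitary. By (L1), there is a functor $\widehat\Psi\colon\sS^G\to\sS^G$ which preserves sifted colimits and for which $\widehat\Psi y$ and $y\Psi$ agree on $\Fin_G$. Since $\Set^G=\operatorname{Ind}(\Fin_G)$, a finitary functor on $\Set^G$ is determined by its restriction to $\Fin_G$ \cite[Proposition 5.3.5.10]{HTT}. Therefore $\widehat\Psi y\simeq y\Psi$, and (1) follows.

A $G$-simplicial set $Y$ is naturally the colimit in $\sS^G$ of $[m]\mapsto y(Y_m)$. As $\Delta^{\mathrm{op}}$ is sifted, the $G$-simplicial set $[m]\mapsto\Psi(Y_m)$ is naturally equivalent to $\widehat\Psi(Y)$. This gives (2).
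\end{proof}

\begin{definition}
A \emph{$G$-theory} $\bT$ is a simplicial object $[n]\mapsto\bT_n$ in the category of finitary monads on $\Set^G$. We also write $\bT$ for the monad on $\sSet^G$ given by $(\bT X)_n=\bT_n(X_n)$, and $\Alg_\bT$ for its category of algebras.
\end{definition}

An algebra is thus a $G$-simplicial set $R$ with a $\bT_n$-algebra structure on each $R_n$, such that for every $[m]\to[n]$ the map $R_n\to R_m$ is a map of $\bT_n$-algebras. Here $R_m$ is restricted along $\bT_n\to\bT_m$. Every operad in $\sSet^G$ gives a $G$-theory, and so does every operad pair, by applying Proposition \ref{monad} in each degree. For the trivial group, these are the one-sorted simplicial theories of \cite{Rez}.

\begin{corollary}\label{homotopical}
Every $G$-theory $\bT$ preserves $G$-weak equivalences.
\end{corollary}
\begin{proof}
The $G$-simplicial set $\bT X$ is the diagonal of $([n],[m])\mapsto\bT_n(X_m)$. Apply Proposition \ref{finitary}(2) for each $n$, and use that the diagonal commutes with fixed points and preserves levelwise weak equivalences.
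\end{proof}

\begin{proposition}\label{model}
The evaluation functors $\Alg_\bT\to\Alg_{\bT_n}(\Set^G)$ preserve colimits. Moreover, $\Alg_\bT$ is a combinatorial simplicial model category whose weak equivalences and fibrations are detected on all fixed points, and $\Map(\bT X,R)\cong\Map^G(X,R)$.
\end{proposition}
\begin{proof}
The category $\Alg_\bT$ is locally presentable, since $\bT$ is a finitary monad on a presheaf category. Given a diagram $(R^k)_k$ of algebras, let $L_n$ be the colimit of the $\bT_n$-algebras $R^k_n$. For $[m]\to[n]$, the maps $R^k_n\to R^k_m\to L_m$ induce a map of $\bT_n$-algebras $L_n\to L_m$. This makes $L$ an algebra with the universal property of the colimit, which proves the first claim.

In the same way, $(K\otimes R)_n=\coprod_{K_n}R_n$ defines an action of $\sSet$ on $\Alg_\bT$. It preserves colimits in each variable, so it has adjoints $\Map(R,R')$ and $R^K$. Since $K\otimes\bT X\cong\bT(K\times X)$, cotensors are computed in $\sSet^G$ and $\Map(\bT X,R)\cong\Map^G(X,R)$.

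By Quillen's path object argument \cite[2.5 and 2.6]{BM03}, the model structure transfers from $\sSet^G$ if there are a fibrant replacement functor and functorial path objects for fibrant algebras. The latter are given by $R^{\Delta^1}$. For the former, observe that for every map $K\to\Delta^n$ the $G$-set
\[
\hom(K,R)=\lim_{\Delta^m\to K}R_m
\]
is a limit of $\bT_n$-algebras, where $R_m$ is restricted along $\Delta^m\to K\to\Delta^n$. This structure is natural in $K\to\Delta^n$. Taking the last vertex maps $\sd\Delta^n\to\Delta^n$, we find that $\Ex R$ is an algebra and that $R\to\Ex R$ is a map of algebras. As $\bT$ is finitary, the same holds for $R\to\Ex^\infty R$. This is a fibrant replacement because $\Ex^\infty$ commutes with fixed points. Finally, the model structure is simplicial because the cotensor form of the axiom can be checked in $\sSet^G$.
\end{proof}

A diagram $F\colon I\to\Alg_\bT$ is \emph{cellular} if it is built from the initial diagram by a transfinite composition of pushouts of the generating projective cofibrations
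\begin{equation}\label{cells}
\bT\big(I(i,-)\times G/H\times\partial\Delta^k\big)\to\bT\big(I(i,-)\times G/H\times\Delta^k\big).
\end{equation}

\begin{proposition}\label{cellfixed}
Let $F\colon I\to\Alg_\bT$ be cellular, and let $\overline F$ be its colimit cocone in $\Alg_\bT$. The underlying cocone of $G$-simplicial sets is a fixed colimit.
\end{proposition}
\begin{proof}
Fix a degree $n$. By Proposition \ref{model}, a pushout of \eqref{cells} is given in degree $n$ by the coproduct with the free $\bT_n$-algebra on $I(i,-)\times G/H\times(\Delta^k_n\setminus\partial\Delta^k_n)$. By transfinite induction, there is an isomorphism of diagrams of $\bT_n$-algebras
\[
F_n\cong\bT_nX,\qquad X=\bigsqcup_{j\in J}I(i_j,-)\times G/H_j.
\]
Let $\overline X$ be the colimit cocone of $X$, whose vertex is $\bigsqcup_jG/H_j$. For a subgroup $H$, we have $X^H=\bigsqcup_jI(i_j,-)\times(G/H_j)^H$. The homotopy colimit of $I(i_j,-)$ is the nerve of $i_j/I$, which is contractible. Hence $\overline X$ is a fixed colimit.

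Both evaluation in degree $n$ and the free $\bT_n$-algebra functor preserve colimits, so $\overline F_n\cong\bT_n\overline X$. By Proposition \ref{finitary}(1), the map
\[
\hocolim_{i\in I}F(i)_n^H\to\overline F(\infty)_n^H
\]
is a weak equivalence. With the Bousfield--Kan formula for homotopy colimits, these maps are natural in $[n]$, and their diagonal is $\hocolim_iF(i)^H\to\overline F(\infty)^H$. This map is therefore a weak equivalence.
\end{proof}

We write $\bAlg_\bT=\Alg_\bT[W_G^{-1}]$. This $\infty$-category is presentable \cite[Proposition 1.3.4.22]{HA}.

\begin{corollary}\label{sifted}
For every $G$-theory $\bT$, the forgetful functor $U\colon\bAlg_\bT\to\sS^G$ preserves sifted colimits.
\end{corollary}
\begin{proof}
By \cite[Proposition 5.3.1.16 and Corollary 5.5.8.17]{HTT}, it suffices to treat colimits over $I$ when $I$ is $\Delta^{\mathrm{op}}$ or a filtered poset. In the localisation of a combinatorial model category, every $I$-diagram comes from a strict one, and its colimit is the homotopy colimit \cite[Propositions 1.3.4.24 and 1.3.4.25]{HA}. We may take the strict diagram to be cellular, so that its strict colimit is a homotopy colimit. Proposition \ref{cellfixed} says that $U$ preserves it.
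\end{proof}

\begin{notation}
Let $\cT$ be the simplicial category whose objects are the finite $G$-sets, with
\[
\cT(S,S')=\Map(\bT S',\bT S)\cong\Map^G(S',\bT S).
\]
It receives a functor from $\Fin_G^{\mathrm{op}}$. We use the same letter for the associated $\infty$-category.
\end{notation}

\begin{proposition}\label{lawvere}
There is an equivalence $\bAlg_\bT\simeq\Fun^\times(\cT,\sS)$ which sends $R$ to $S\mapsto\Map^G(S,R)$. It identifies $U$ with restriction along $\Fin_G^{\mathrm{op}}\to\cT$.
\end{proposition}
\begin{proof}
The $\infty$-category $\bAlg_\bT$ is the coherent nerve of the simplicial category of fibrant and cofibrant algebras \cite[Theorem 1.3.4.20]{HA}. The enriched small object argument \cite[Section 13.2]{Rie} gives a simplicial functor $Q$ with fibrant values and a simplicially natural trivial cofibration $R\to QR$. Thus $S\mapsto Q\bT S$ defines a functor $f\colon\cT^{\mathrm{op}}\to\bAlg_\bT$. Consider the maps
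\[
\Map(\bT S',\bT S)\to\Map(Q\bT S',Q\bT S)\to\Map(\bT S',Q\bT S).
\]
The second is a trivial fibration. The composite is obtained by applying $\Map^G(S',-)$, a finite product of fixed point functors, to a $G$-weak equivalence. Hence the first map is a weak equivalence, and $f$ is fully faithful.

On $\Fin_G$, the functor $f$ is the restriction of the left adjoint of $U$. It follows that disjoint unions are coproducts in $\cT^{\mathrm{op}}$, that $f$ preserves them, and that $\Map(f(S),R)\simeq\Map^G(S,UR)$. The latter functor of $R$ preserves sifted colimits, by Corollary \ref{sifted} and because sifted colimits of spaces commute with finite products. By (L1) and (L2), $f$ extends to a fully faithful, colimit-preserving functor $\Fun^\times(\cT,\sS)\to\bAlg_\bT$. Its right adjoint $R\mapsto\Map(f(-),R)$ is conservative, since weak equivalences are detected on fixed points. A fully faithful functor with a conservative right adjoint is an equivalence.
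\end{proof}

\section{Fixed points of free algebras and bispans}\label{bispans}

From now on, $(\cA,\cM)$ is a pair of $N_\infty$-operads and $\bT=\bA\bM$. In this section the operads are simplicial, and we identify $\cT$.

\begin{construction}\label{bispancat}
A \emph{bispan} from $S_0$ to $S_1$ is a diagram $P=(S_0\leftarrow A\to B\to S_1)$ of finite $G$-sets. An isomorphism of bispans is an isomorphism of diagrams which is the identity on $S_0$ and $S_1$.

Let $Q=(S_1\leftarrow C\to D\to S_2)$ be a second bispan. For $c\in C$, we write $B_c$ for the fibre of $B$ over the image of $c$ in $S_1$, and we use the same convention for other subscripts. The composite $QP$ is $S_0\leftarrow A'\to B'\to S_2$, where
\[
B'=\Big\{(d,s)\ \Big|\ d\in D,\ s\in\prod_{c\in C_d}B_c\Big\},\qquad A'_{(d,s)}=\bigsqcup_{c\in C_d}A_{s(c)},
\]
with the induced maps and $G$-actions.

Let $V=(S_2\leftarrow E\to F\to S_3)$ be a third bispan. In both $V(QP)$ and $(VQ)P$, the set mapping directly to $S_3$ is, up to rebracketing, the set of triples
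\begin{equation}\label{triples}
(f,t,s),\qquad f\in F,\quad t\in\prod_{e\in E_f}D_e,\quad s\in\prod_{e\in E_f}\prod_{c\in C_{t(e)}}B_c,
\end{equation}
and the fibre over $(f,t,s)$ is $\bigsqcup_{(e,c)}A_{s(e,c)}$. These rebracketings are the associators of a $(2,1)$-category $\Bispan(\Fin_G)$, whose identities are the bispans of identity maps.
\end{construction}

This is the usual bicategory of polynomials in $\Fin_G$ \cite{GK}, restricted to invertible $2$-cells. Its equivalent description by iterated spans \cite{Str,EH} is the one used in \cite{CHLL2}.

\begin{definition}
The simplicial set of \emph{decorations} of $P=(S_0\leftarrow A\to B\to S_1)$ is
\[
\Dec(P)=\cM(A\to B)\times\cA(B\to S_1).
\]
An $n$-simplex $p$ is thus a $G$-invariant family of labels $p^\times_b\in\cM(A_b)_n$ for $b\in B$ and $p^+_y\in\cA(B_y)_n$ for $y\in S_1$. We call $P$ \emph{admissible} if $\Dec(P)$ is non-empty, and hence weakly contractible.
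\end{definition}

A decoration $p\in\Dec(P)_n$ determines a $G$-map
\begin{equation}\label{evaluation}
[P,p]\colon S_1\to\bT_nS_0,\qquad y\mapsto p_y^+\big\langle p_b^\times\langle \bar a\rangle_{a\in A_b}\big\rangle_{b\in B_y},
\end{equation}
where $\bar a$ is the image of $a$ in $S_0$. The next statement is the analogue, for two operads, of the description of the fixed points of a free quotient in \cite[Section 3]{Mar26}.

\begin{proposition}\label{fixedpoints}
The group $\Aut(P)$ acts freely on $\Dec(P)$, and \eqref{evaluation} induces an isomorphism
\[
\bigsqcup_{[P]}\Dec(P)/\Aut(P)\cong\cT(S_0,S_1),
\]
where $[P]$ runs over the isomorphism classes of bispans from $S_0$ to $S_1$.
\end{proposition}
\begin{proof}
Formula \eqref{evaluation} is compatible with simplicial operators, so we may fix a degree $n$. By a \emph{labelled diagram} we mean a diagram $S_0\leftarrow A\to B\to S_1$ of finite sets with labels $p_b^\times\in\cM(A_b)_n$ and $p_y^+\in\cA(B_y)_n$, with no $G$-action on $A$ or $B$. For a set $X$, an element of $\bO_nX$ is an isomorphism class of triples consisting of a finite set $A$, an element of $\cO(A)_n$ and a map $A\to X$. Using this twice, we see that \eqref{evaluation} is a bijection from isomorphism classes of labelled diagrams to arbitrary functions $S_1\to\bA_n\bM_nS_0$.

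A labelled diagram has no non-trivial automorphism. Indeed, an automorphism permutes $B_y$ and fixes $p_y^+$, so it is the identity on $B_y$ because the symmetric groups act freely on $\cA$. It then permutes $A_b$ and fixes $p_b^\times$, so it is the identity on $A_b$. In particular, $\Aut(P)$ acts freely on $\Dec(P)$.

The function associated with a labelled diagram commutes with $g\in G$ if and only if there are permutations $g_A$ of $A$ and $g_B$ of $B$ with two properties. First, together with the action of $g$ on $S_0$ and $S_1$, they commute with the maps of the diagram. Second, they transport $gp^+_y$ to $p^+_{gy}$ and $gp_b^\times$ to $p^\times_{g_B(b)}$. Two such pairs $(g_A,g_B)$ differ by an automorphism of the labelled diagram, so there is at most one.

Suppose that the function is equivariant. By uniqueness, the pairs $(g_A,g_B)$ define $G$-actions on $A$ and $B$. These are the only actions for which the diagram is a bispan of $G$-sets and the labels form a decoration. Again by uniqueness, every isomorphism between two such labelled diagrams is equivariant. Hence $G$-maps $S_1\to\bT_nS_0$ correspond bijectively to isomorphism classes of pairs $(P,p)$ with $p\in\Dec(P)_n$.
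\end{proof}

\begin{construction}\label{compdec}
With the notation of Construction \ref{bispancat}, we define a simplicial map $\Dec(Q)\times\Dec(P)\to\Dec(QP)$, written $(q,p)\mapsto qp$, by
\[
(qp)^+_y=q_y^+\circ\big(q_d^\times\cdot(p_c^+)_{c\in C_d}\big)_{d\in D_y},\qquad (qp)^\times_{(d,s)}=q_d^\times\circ\big(p^\times_{s(c)}\big)_{c\in C_d}.
\]
The structure maps of the pair are equivariant and natural in bijections. Hence this family is $G$-invariant, and the map is natural in isomorphisms of $P$ and $Q$. An identity bispan has the \emph{unit decoration}, all of whose labels are $1$.

It follows that admissible bispans contain the identities and are closed under composition. We write $\Bispan_{\cA,\cM}$ for the resulting subcategory of $\Bispan(\Fin_G)$, with all isomorphisms of admissible bispans as $2$-cells.
\end{construction}

\begin{proposition}\label{composition}
In $\cT$ we have $[Q,q]\circ[P,p]=[QP,qp]$, and the identities are given by the unit decorations. Moreover, the associators and unitors of $\Bispan(\Fin_G)$ preserve the composite decorations.
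\end{proposition}
\begin{proof}
The statement about identities is immediate from \eqref{evaluation}. The composite in $\cT$ is obtained by substituting $[P,p]$ into $[Q,q]$. It therefore sends $y\in S_2$ to
\begin{align*}
q_y^+\Big\langle q_d^\times\big\langle p_c^+\langle p_b^\times\langle\bar a\rangle_a\rangle_b\big\rangle_c\Big\rangle_d
&=q_y^+\Big\langle\big(q_d^\times\cdot(p_c^+)_c\big)\big\langle q_d^\times\langle p^\times_{s(c)}\langle\bar a\rangle_a\rangle_c\big\rangle_s\Big\rangle_d\\
&=(qp)_y^+\big\langle(qp)^\times_{(d,s)}\langle\bar a\rangle_{(c,a)}\big\rangle_{(d,s)}.
\end{align*}
The first equality is \eqref{dist}, and the second is the associativity of the two actions.

Now let $v$ be a decoration of a third bispan $V$. At a triple $(f,t,s)$ as in \eqref{triples}, the multiplicative labels of $v(qp)$ and $(vq)p$ are
\[
v_f^\times\circ\big(q^\times_{t(e)}\circ(p^\times_{s(e,c)})_c\big)_e\qquad\text{and}\qquad\big(v_f^\times\circ(q^\times_{t(e)})_e\big)\circ(p^\times_{s(e,c)})_{(e,c)}.
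\]
They agree by associativity in $\cM$. For the additive labels at $z\in S_3$, we use in turn \eqref{P3}, \eqref{P2} and associativity in $\cA$:
\begin{align*}
(v(qp))^+_z&=v_z^+\circ\Big(v_f^\times\cdot\big(q_e^+\circ(q_d^\times\cdot(p_c^+)_c)_d\big)_e\Big)_f\\
&=v_z^+\circ\Big(\big(v_f^\times\cdot(q_e^+)_e\big)\circ\big(v_f^\times\cdot(q^\times_{t(e)}\cdot(p_c^+)_c)_e\big)_t\Big)_f\\
&=v_z^+\circ\Big(\big(v_f^\times\cdot(q_e^+)_e\big)\circ\big((vq)^\times_{(f,t)}\cdot(p_c^+)_{(e,c)}\big)_t\Big)_f\\
&=(vq)_z^+\circ\big((vq)^\times_{(f,t)}\cdot(p_c^+)_{(e,c)}\big)_{(f,t)}=((vq)p)^+_z.
\end{align*}
The identifications of indexing sets made here compose to the rebracketing of \eqref{triples}. Finally, composing $p$ with a unit decoration gives the additive labels $1\circ(1\cdot(p_y^+))$ or $p_y^+\circ(p_b^\times\cdot(1)_a)_b$, which equal $p_y^+$ by \eqref{P1}. The multiplicative labels are $1\circ(p_b^\times)$ or $p_b^\times\circ(1)_a$, which equal $p_b^\times$.
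\end{proof}

\begin{proposition}\label{theory}
There is an equivalence of $\infty$-categories $\cT\simeq\Bispan_{\cA,\cM}$ under $\Fin_G^{\mathrm{op}}$. It is the identity on objects and sends $[P,p]$ to $P$.
\end{proposition}
\begin{proof}
We construct a zigzag of equivalences
\[
\cT\longrightarrow\overline\cD\longleftarrow\cD\longrightarrow\Bispan_{\cA,\cM}.
\]
Let $\cD$ be the following $(2,1)$-category. Its objects are the finite $G$-sets, and its morphisms are the pairs $(P,p)$ with $p$ a vertex of $\Dec(P)$. Its $2$-cells $(P,p)\to(P',p')$ are all isomorphisms $P\to P'$, with no condition on decorations. Composition is given by Construction \ref{compdec}, and the associators and unitors are those of $\Bispan(\Fin_G)$. The forgetful functor $\cD\to\Bispan_{\cA,\cM}$ is surjective and fully faithful on each groupoid of morphisms, so it is an equivalence.

Call a $2$-cell of $\cD$ \emph{strict} if it preserves the decorations. By Proposition \ref{fixedpoints}, there is at most one strict $2$-cell between two given morphisms. Identifying morphisms along strict $2$-cells therefore gives a groupoid $\overline\cD(S_0,S_1)$ and an equivalence $\cD(S_0,S_1)\to\overline\cD(S_0,S_1)$. Strict $2$-cells are closed under horizontal composition by the naturality in Construction \ref{compdec}. They include the associators and unitors by Proposition \ref{composition}. Hence $\overline\cD$ is a category enriched in groupoids, and $\cD\to\overline\cD$ is an equivalence. We regard $\overline\cD$ as a simplicial category by taking nerves.

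Given a chain of $n$ composable $2$-cells, we can transport all its decorations to the first bispan. This identifies an $n$-simplex of $N\overline\cD(S_0,S_1)$ with an isomorphism class of tuples $(P;p_0,\dots,p_n)$, where the $p_i$ are vertices of $\Dec(P)$. In other words,
\[
N\overline\cD(S_0,S_1)\cong\bigsqcup_{[P]}\mathsf E\big(\Dec(P)_0\big)/\Aut(P),
\]
where $\mathsf E(X)$ is the simplicial set $[n]\mapsto X^{n+1}$. In these terms, composition is given by
\[
(Q;q_0,\dots,q_n)\circ(P;p_0,\dots,p_n)=(QP;q_0p_0,\dots,q_np_n).
\]
Consider the maps $\Dec(P)\to\mathsf E(\Dec(P)_0)$ which send a simplex to its list of vertices. By Propositions \ref{fixedpoints} and \ref{composition}, they induce a simplicial functor $\cT\to\overline\cD$. If $P$ is admissible, then both $\Dec(P)$ and $\mathsf E(\Dec(P)_0)$ are weakly contractible with a free action of $\Aut(P)$, so the map of quotients is a weak equivalence. Otherwise both are empty. Thus $\cT\to\overline\cD$ is a weak equivalence on mapping spaces and the identity on objects.

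A map $S'\to S$ of finite $G$-sets gives the bispan $S\leftarrow S'=S'=S'$ with all labels $1$. This defines a functor $\Fin_G^{\mathrm{op}}\to\cD$ whose coherence cells are strict. It induces the usual functor to $\Bispan_{\cA,\cM}$, and its composite to $\overline\cD$ equals the one through $\cT$. So the zigzag lies under $\Fin_G^{\mathrm{op}}$.
\end{proof}

Propositions \ref{monad}, \ref{lawvere} and \ref{theory} together give the simplicial part of Theorem \ref{A}.

\begin{corollary}\label{mainsimp}
For every pair $(\cA,\cM)$ of $N_\infty$-operads in $\sSet^G$, there is an equivalence
\[
\Alg_{\cA,\cM}(\sSet^G)[W_G^{-1}]\simeq\Fun^\times(\Bispan_{\cA,\cM},\sS)
\]
over $\sS^G$. It sends $R$ to a functor with values $\Map^G(S,R)$, on which a bispan $P$ acts, up to homotopy, by the operation $[P,p]$ for any vertex $p$ of $\Dec(P)$.\qed
\end{corollary}

\begin{remark}
The freeness of the symmetric group actions, which played no role in Section \ref{cellular}, is needed here. If $\cA$ and $\cM$ are both the terminal operad, then every $\Dec(P)$ is a point and the initial algebra is the discrete semiring $\mathbb N$. The initial object of $\Fun^\times(\Bispan(\Fin_G),\sS)$, on the other hand, sends $G/G$ to the groupoid of finite $G$-sets.
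\end{remark}

\section{Topological operad pairs}\label{topological}

We now work with compactly generated weak Hausdorff spaces. Let $(\cA,\cM)$ be a pair of $N_\infty$-operads in $\Top^G$ whose spaces of operations are Hausdorff. Then $(\Sing\cA,\Sing\cM)$ is a pair of simplicial $N_\infty$-operads with the same admissible maps. We write $\bT$ for the topological monad and $\bT_s$ for the simplicial one, and we compare their algebras using May's bar construction \cite{May72}.

\begin{proposition}\label{freetop}
For every $G$-simplicial set $X$, the natural map $\bT_sX\to\Sing\bT|X|$ is a $G$-weak equivalence. If $X\to X'$ is injective, then $(\bT|X'|,\bT|X|)$ is a $G$-NDR pair.
\end{proposition}
\begin{proof}
Let $\cO$ be $\cA$ or $\cM$, and let $Y$ be a $G$-space. Since $\Sigma_k$ acts freely on the Hausdorff space $\cO(k)$, the map $\cO(k)\times Y^k\to\cO(k)\times_{\Sigma_k}Y^k$ is a principal covering. So $\Sing$ commutes with this quotient. Using this twice gives $\Sing\bT Y\cong\bT_s\Sing Y$. The map in the statement is therefore $\bT_s$ applied to $X\to\Sing|X|$, and Corollary \ref{homotopical} applies.

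If $(u,h)$ represents $(Y',Y)$ as a $G$-NDR pair, then the maps
\[
[x;(y_a)_a]\mapsto\max_au(y_a)\qquad\text{and}\qquad([x;(y_a)_a],t)\mapsto[x;(h(y_a,t))_a]
\]
do the same for $(\bO Y',\bO Y)$, where the empty maximum is $0$. Apply this twice, starting from the $G$-CW pair $(|X'|,|X|)$.
\end{proof}

\begin{proposition}\label{sing}
The functor $\Sing\colon\Alg_\bT(\Top^G)\to\Alg_{\bT_s}(\sSet^G)$ induces an equivalence of localisations at $W_G$.
\end{proposition}
\begin{proof}
Algebra maps $\bT|X|\to Z$ correspond naturally to algebra maps $\bT_sX\to\Sing Z$. Hence $\bT_sX\mapsto\bT|X|$ is a functor on the full subcategory of free $\bT_s$-algebras. Applying it to the bar resolution $\bT_s^{\bullet+1}R$ of an algebra $R$, we obtain a simplicial topological algebra $B_q(R)=\bT|\bT_s^qR|$. Its realisation $B(R)$ is an algebra, because realisation preserves finite products. There are natural maps of algebras
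\begin{equation}\label{zigzag}
R\longleftarrow\diag\big(\bT_s^{\bullet+1}R\big)\longrightarrow\diag\Sing B_\bullet(R)\longrightarrow\Sing B(R),
\end{equation}
where the last one sends $\sigma\colon\Delta^q\to B_q(R)$ to $t\mapsto[\sigma(t),t]$.

The first map is a $G$-weak equivalence because the bar resolution has an extra degeneracy in $\sSet^G$. The second is one by Proposition \ref{freetop}. For the third, note that each degeneracy of $B_\bullet(R)$ has the form $\bT|j|$ with $j$ injective. By Proposition \ref{freetop}, the degeneracies of $Y_\bullet=B_\bullet(R)^H$ are closed cofibrations for every subgroup $H$. Realisation preserves levelwise weak equivalences between simplicial spaces with this property, by \cite[Proposition A.1]{Seg} and \cite[Theorem 2.2]{ERW}. So
\[
|\diag\Sing Y_\bullet|\cong\big|[q]\mapsto|\Sing Y_q|\big|\to|Y_\bullet|
\]
is a weak equivalence. Since realisation commutes with $H$-fixed points, the third map of \eqref{zigzag} is a $G$-weak equivalence. It follows that $B$ preserves $G$-weak equivalences and that $\Sing\circ B$ is naturally weakly equivalent to the identity.

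For a topological algebra $Z$, the augmentation of the bar resolution of $\Sing Z$ induces a natural map $\varepsilon\colon B(\Sing Z)\to Z$. When $R=\Sing Z$, composing the two right-hand maps of \eqref{zigzag} with $\Sing\varepsilon$ gives the left-hand map. Hence $\varepsilon$ is a $G$-weak equivalence, and $B$ induces an inverse of $\Sing$.
\end{proof}

Together with Corollary \ref{mainsimp}, this completes the proof of Theorem \ref{A}.

\begin{corollary}\label{maintop}
For every pair $(\cA,\cM)$ of Hausdorff topological $N_\infty$-operads, there is an equivalence
\[
\Alg_{\cA,\cM}(\Top^G)[W_G^{-1}]\simeq\Fun^\times(\Bispan_{\cA,\cM},\sS)
\]
over $\sS^G$.\qed
\end{corollary}

We end with two consequences, valid in both the simplicial and the topological setting. An algebra $R$ is \emph{grouplike} if each $\pi_0(R^H)$ is a group under the addition given by a point of $\cA(2)^G$. A product-preserving functor $X$ on $\Bispan_{\cA,\cM}$ is \emph{grouplike} if each $\pi_0X(S)$ is a group under the addition given by the bispan
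\[
S\sqcup S= S\sqcup S= S\sqcup S\to S.
\]
A point of $\cA(2)^G$, together with unit multiplicative labels, decorates this bispan. The two conditions therefore correspond to each other under Theorem \ref{A}.

The first consequence is a bi-incomplete, space-level analogue of Ullman's theorem on Eilenberg--Mac Lane commutative ring spectra \cite[Theorem 5.3]{Ull}.

\begin{corollary}
The $\infty$-category of grouplike $(\cA,\cM)$-algebras with homotopically discrete fixed points is equivalent, through $\pi_0$, to the category of bi-incomplete Tambara functors for the indexing systems of $\cA$ and $\cM$.
\end{corollary}
\begin{proof}
By Theorem \ref{A}, these algebras correspond to the grouplike product-preserving functors from the homotopy category of $\Bispan_{\cA,\cM}$ to sets. This is the definition of a bi-incomplete Tambara functor \cite{BH22}.
\end{proof}

\begin{corollary}\label{recognition}
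If $\cA$ and $\cM$ have complete indexing systems, then the $\infty$-category of grouplike $(\cA,\cM)$-algebras is equivalent to the $\infty$-category $\NAlg_G(\Sp_G^{\ge0})$ of connective normed $G$-ring spectra.
\end{corollary}
\begin{proof}
In this case $\Bispan_{\cA,\cM}=\Bispan(\Fin_G)$. By \cite[Theorem B]{CHLL2}, $\NAlg_G(\Sp_G^{\ge0})$ is equivalent to the full subcategory of grouplike objects in $\Fun^\times(\Bispan(\Fin_G),\sS)$. Now apply Theorem \ref{A}.
\end{proof}

\begin{thebibliography}{CHLL24b}

\bibitem[Bad02]{Bad} B. Badzioch, \emph{Algebraic theories in homotopy theory}, Ann. of Math. \textbf{155} (2002), 895--913.

\bibitem[Bec69]{Beck} J. Beck, \emph{Distributive laws}, Lecture Notes in Math. 80, Springer, 1969, 119--140.

\bibitem[Ber06]{Ber} J. E. Bergner, \emph{Rigidification of algebras over multi-sorted theories}, Algebr. Geom. Topol. \textbf{6} (2006), 1925--1955.

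\bibitem[BH15]{BH15} A. J. Blumberg and M. A. Hill, \emph{Operadic multiplications in equivariant spectra, norms, and transfers}, Adv. Math. \textbf{285} (2015), 658--708.

\bibitem[BH21]{BH22} A. J. Blumberg and M. A. Hill, \emph{Bi-incomplete Tambara functors}, arXiv:2104.10521.

\bibitem[BM03]{BM03} C. Berger and I. Moerdijk, \emph{Axiomatic homotopy theory for operads}, Comment. Math. Helv. \textbf{78} (2003), 805--831.

\bibitem[CCM+25]{CCM} D. Chan, M. Cho, D. Mehrle, P. S. Ocal, A. M. Osorno, B. Szczesny and P. Verdugo, \emph{Realizing compatible pairs of transfer systems by combinatorial $N_\infty$-operads}, arXiv:2510.26047.

\bibitem[CHLL24a]{CHLL1} B. Cnossen, R. Haugseng, T. Lenz and S. Linskens, \emph{Homotopical commutative rings and bispans}, arXiv:2403.06911.

\bibitem[CHLL24b]{CHLL2} B. Cnossen, R. Haugseng, T. Lenz and S. Linskens, \emph{Normed equivariant ring spectra and higher Tambara functors}, arXiv:2407.08399.

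\bibitem[Cra10]{Cra} J. Cranch, \emph{Algebraic theories and $(\infty,1)$-categories}, arXiv:1011.3243.

\bibitem[EH20]{EH} E. Elmanto and R. Haugseng, \emph{On distributivity in higher algebra I: The universal property of bispans}, arXiv:2010.15722.

\bibitem[ERW19]{ERW} J. Ebert and O. Randal-Williams, \emph{Semisimplicial spaces}, Algebr. Geom. Topol. \textbf{19} (2019), 2099--2150.

\bibitem[Fan26]{Fan} A. Fan, \emph{Infinity operad pairs, higher distributivity and spectral Tambara functors}, arXiv:2611.09115.

\bibitem[GGN15]{GGN} D. Gepner, M. Groth and T. Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

\bibitem[GK13]{GK} N. Gambino and J. Kock, \emph{Polynomial functors and polynomial monads}, Math. Proc. Cambridge Philos. Soc. \textbf{154} (2013), 153--192.

\bibitem[KMZ24]{KMZ} H. J. Kong, J. P. May and F. Zou, \emph{Group completions and the homotopical monadicity theorem}, arXiv:2402.03649.

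\bibitem[Law09]{Law} T. Lawson, \emph{Commutative $\Gamma$-rings do not model all commutative ring spectra}, Homology Homotopy Appl. \textbf{11} (2009), 189--194.

\bibitem[Lur09]{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Mar24]{Mar24} G. Marc, \emph{A higher Mackey functor description of algebras over an $N_\infty$-operad}, arXiv:2402.12447.

\bibitem[Mar26]{Mar26} G. Marc, \emph{On sifted homotopy colimits of algebras over an $N_\infty$-operad}, arXiv:2604.00734.

\bibitem[May72]{May72} J. P. May, \emph{The geometry of iterated loop spaces}, Lecture Notes in Math. 271, Springer, 1972.

\bibitem[May77]{May77} J. P. May, \emph{$E_\infty$ ring spaces and $E_\infty$ ring spectra}, with contributions by F. Quinn, N. Ray and J. Tornehave, Lecture Notes in Math. 577, Springer, 1977.

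\bibitem[May09]{May09} J. P. May, \emph{What precisely are $E_\infty$ ring spaces and $E_\infty$ ring spectra?}, Geom. Topol. Monogr. \textbf{16} (2009), 215--282.

\bibitem[Qui67]{Qui} D. Quillen, \emph{Homotopical algebra}, Lecture Notes in Math. 43, Springer, 1967.

\bibitem[Rez02]{Rez} C. Rezk, \emph{Every homotopy theory of simplicial algebras admits a proper model}, Topology Appl. \textbf{119} (2002), 65--94.

\bibitem[Rie14]{Rie} E. Riehl, \emph{Categorical homotopy theory}, Cambridge University Press, 2014.

\bibitem[Seg74]{Seg} G. Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem[Str20]{Str} R. Street, \emph{Polynomials as spans}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. \textbf{61} (2020), 113--153.

\bibitem[Ull13]{Ull} J. Ullman, \emph{Tambara functors and commutative ring spectra}, arXiv:1304.4912.

\end{thebibliography}

\end{document}
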